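\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\Dm}{\mathscr{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brac}[1]{\Big(#1\Big)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Energies with arbitrary kernels via L\'evy symbols]{Bourgain--Brezis--Mironescu Energies with Arbitrary Kernels via L\'evy Symbols}
\author{Claude}
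\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the nonlocal energy $\int\|f(\cdot+h)-f\|_{L^p}^p\,d\mu(h)$ of an arbitrary measure $\mu$ on $\R^N$ with the Sobolev norm $\|\varphi^a(D)f\|_{L^p}$ of an arbitrary real negative definite symbol $\varphi$. For every $1<p<\infty$, and in both directions, we express the best constant through symbols, up to a factor that depends only on $p$ and $a$. In particular, for $p\le2$ the energy controls the multiplier $(\int|e^{ih\cdot\xi}-1|^p\,d\mu(h))^{1/p}$, and this multiplier is optimal. No symmetry, regularity or scaling of $\mu$ is assumed, and the constants do not depend on $N$. This settles, in a necessary and sufficient form, a question of Brazke, Schikorra and Yung on general kernels. The main tool is a substitute for Plancherel's theorem in $L^q$, $q>2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

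\subsection{Previous results}
Write $\delta_hf(x):=f(x+h)-f(x)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\R^N)}$. The Gagliardo seminorm of order $s\in(0,1)$ is given by
\[
[f]_{\dot W^{s,p}}^p=\int_{\R^N}\|\delta_hf\|_p^p\,\frac{dh}{|h|^{N+sp}} .
\]
By a theorem of Bourgain--Brezis--Mironescu \cite{BBM}, $(1-s)^{1/p}[f]_{\dot W^{s,p}}$ tends to a multiple of $\|\nabla f\|_p$ as $s\uparrow1$. On the frequency side the first quantity is an $\ell^p$-sum over dyadic scales and the second is an $\ell^2$-sum. Brazke--Schikorra--Yung reconciled the two by means of the following comparison.

\begin{theorem}[{\cite[Theorem 1.5]{BSY}}]\label{th:bsy}
For $s\in(0,1)$ and $f\in\Sw(\R^N)$, with $C=C(N,p)$,
\begin{enumerate}
\item if $1<p\le2$: \quad $(s(1-s))^{-1/p}\|(-\Delta)^{s/2}f\|_p\le C[f]_{\dot W^{s,p}}$;
\item if $2\le p<\infty$: \quad $[f]_{\dot W^{s,p}}\le C(s(1-s))^{-1/p}\|(-\Delta)^{s/2}f\|_p$.
\end{enumerate}
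\end{theorem}

Dom\'inguez--Milman \cite{DM} reproved and extended the results of \cite{BSY} by interpolation.

\subsection{Questions for general kernels}
The theory in \cite{BBM,Ponce} is not tied to the kernel $|h|^{-N-sp}$, and the kernels for which the limit formula holds have been characterized in \cite{DDP,GS}. At the end of \cite[Section 1.6]{BSY} it is suggested that a general Bourgain--Brezis--Mironescu energy should control a growing range of frequencies in the sense of $\dot F^s_{p,2}$. We treat the full problem behind this suggestion: \emph{which Sobolev norms does the energy of an arbitrary kernel control, and by which is it controlled?}

For $p=2$ Plancherel's theorem gives the answer. For $p\neq2$ the arguments of \cite{BSY,DM} use the homogeneity of the kernel. Arguments based on the Mikhlin theorem, as for the related spaces in \cite{HKM}, need regular symbols, and the symbol of a general kernel need not be differentiable.

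It is convenient to allow $h=\infty$. We set
\[
\psi_h(\xi):=|e^{ih\cdot\xi}-1|^2\quad(h\in\R^N),\qquad \delta_\infty f:=-f,\qquad \psi_\infty:=1 .
\]
A \emph{$p$-kernel} is a nonzero Borel measure $\mu$ on $(\R^N\setminus\{0\})\cup\{\infty\}$ with $\int\min\{1,|h|^p\}\,d\mu<\infty$. This is the $p$-L\'evy condition of \cite{Foghem}, and it only says that Schwartz functions have finite energy. The \emph{energy} and the \emph{symbol} of $\mu$ are
\[
[f]_{\mu,p}:=\brac{\int\|\delta_hf\|_p^p\,d\mu(h)}^{\frac1p},\qquad
m_{\mu,p}(\xi):=\brac{\int\psi_h(\xi)^{\frac p2}\,d\mu(h)}^{\frac1p}.
\]
An atom at $\infty$ adds a multiple of $\|f\|_p^p$ to the energy, so inhomogeneous norms are included.

A \emph{L\'evy symbol} is a continuous, real, negative definite function $\varphi\not\equiv0$ on $\R^N$; see Section~\ref{s:levy}. Our Sobolev norms are $\|\Phi(D)f\|_p$, where $\Phi=\varphi^a$ with $a>0$ and $\Phi(D)$ is the Fourier multiplier with symbol $\Phi$. They include the Riesz and Bessel potential norms of all positive orders, their anisotropic and discrete versions, and the norms studied in \cite{FJS}. We let $A,B\in[0,\infty]$ be the best constants in
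\begin{equation}\label{eq:AB}
\|\Phi(D)f\|_p\le A\,[f]_{\mu,p},\qquad [f]_{\mu,p}\le B\,\|\Phi(D)f\|_p\qquad(f\in\Sw(\R^N)).
\end{equation}
For $u,v\ge0$, the expression $\sup u/v$ denotes the least $K\in[0,\infty]$ with $u\le Kv$ on $\R^N$.

\subsection{Results decided by plane waves}
In the two cases covered by Theorem~\ref{th:bsy}, an inequality holds as soon as it holds for the functions $e^{ix\cdot\xi}$.

\begin{theorem}\label{th:main}
Let $1<p<\infty$ and $a>0$. There exists $C=C(p,a)$ such that for every $N\ge1$, every $p$-kernel $\mu$ and every $\Phi=\varphi^a$ with $\varphi$ a L\'evy symbol,
\begin{enumerate}
\item if $1<p\le2$:
\[
\sup\frac{\Phi}{m_{\mu,p}}\le A\le C\sup\frac{\Phi}{m_{\mu,p}};
\]
\item if $2\le p<\infty$:
\[
\sup\frac{m_{\mu,p}}{\Phi}\le B\le C\sup\frac{m_{\mu,p}}{\Phi}.
\]
\end{enumerate}
\end{theorem}

For $p\le2$ the function $m_{\mu,p}^p$ is itself a L\'evy symbol. So among all the Sobolev norms controlled by the energy there is a strongest one:
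\begin{equation}\label{eq:optimal}
\|m_{\mu,p}(D)f\|_p\le C(p)\,[f]_{\mu,p}\qquad(1<p\le2).
\end{equation}
For the Gagliardo kernel, $m_{\mu,p}(\xi)=\kappa|\xi|^s$ with
\[
\kappa^p=\int_{\R^N}\frac{|e^{ih_1}-1|^p}{|h|^{N+sp}}\,dh\approx_{N,p}\frac1{s(1-s)} .
\]
Taking $\varphi=|\xi|^{2s}$ and $a=\frac12$ we recover Theorem~\ref{th:bsy}. With $\kappa$ in place of $(s(1-s))^{-1/p}$, its constants become independent of $N$.

Letting the kernel concentrate at the origin gives an anisotropic Riesz transform inequality.

\begin{corollary}\label{co:riesz}
Let $1<p\le2$, let $\omega$ be a finite measure on $\mathbb S^{N-1}$, and set $n(\xi):=(\int|e\cdot\xi|^p\,d\omega(e))^{1/p}$. Then $\|n(D)f\|_p\le C(p)\|n(\nabla f)\|_p$ for all $f\in\Sw(\R^N)$. In particular,
\[
\Big\|\brac{\sum_{i=1}^N|D_i|^p}^{\frac1p}f\Big\|_p\le C(p)\brac{\sum_{i=1}^N\|\partial_if\|_p^p}^{\frac1p}.
\]
\end{corollary}

For the uniform measure $\omega$ this is one half of Stein's dimension-free estimate for the Riesz transforms \cite{Stein83}. The corollary extends it from the Euclidean norm to the norm of every finite-dimensional subspace of $L^p$.

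\begin{remark}[Range of the exponents]
Part (1) of Theorem~\ref{th:main} is false for $p>2$ and part (2) is false for $p<2$. Indeed, for the Gagliardo kernel they would assert $\dot F^s_{p,p}\subset\dot F^s_{p,2}$ and $\dot F^s_{p,2}\subset\dot F^s_{p,p}$, respectively.
\end{remark}

\subsection{Results in the two remaining cases}
Here the criterion involves a change of density. For $p\ne2$, call a Borel function $w$ with values in $[0,\infty]$ \emph{admissible} if $\int w^{p/(p-2)}\,d\mu\le1$.

\begin{theorem}\label{th:weights}
In the setting of Theorem~\ref{th:main}, with infima taken over all admissible $w$,
\begin{enumerate}
\item if $2<p<\infty$:
\[
\inf_w\,\sup\frac{\Phi}{m_{w\mu,2}}\le A\le C\inf_w\,\sup\frac{\Phi}{m_{w\mu,2}};
\]
\item if $1<p<2$:
\[
\inf_w\,\sup\frac{m_{w\mu,2}}{\Phi}\le B\le C\inf_w\,\sup\frac{m_{w\mu,2}}{\Phi}.
\]
\end{enumerate}
\end{theorem}

The four cases combine into one transference principle: the underlying $L^p$-norm can be replaced by the $L^2$-norm, as long as the exponent $p$ in the integral over $h$ is kept.

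\begin{corollary}\label{co:transfer}
Let $1<p<\infty$, and let $A_2,B_2$ be the best constants in
\[
\|\Phi(D)f\|_2\le A_2\brac{\int\|\delta_hf\|_2^p\,d\mu}^{\frac1p},\qquad
\brac{\int\|\delta_hf\|_2^p\,d\mu}^{\frac1p}\le B_2\|\Phi(D)f\|_2 .
\]
Then $A_2\le A\le C(p,a)A_2$ and $B_2\le B\le C(p,a)B_2$.
\end{corollary}

We also obtain an exact comparison of two arbitrary kernels when one of the two energies is quadratic in the differences.

\begin{corollary}\label{co:two}
Let $\mu$ be a $p$-kernel and $\nu$ a $2$-kernel. Up to a factor $C(p)$, the least $K$ in
\begin{align*}
\brac{\int\|\delta_hf\|_p^2\,d\nu}^{\frac12}&\le K\,[f]_{\mu,p}&&\text{is }\sup\frac{m_{\nu,2}}{m_{\mu,p}}\quad\text{if }1<p\le2,\\
[f]_{\mu,p}&\le K\brac{\int\|\delta_hf\|_p^2\,d\nu}^{\frac12}&&\text{is }\sup\frac{m_{\mu,p}}{m_{\nu,2}}\quad\text{if }2\le p<\infty .
\end{align*}
\end{corollary}

\subsection{A substitute for Plancherel's theorem}
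Theorem~\ref{th:main} rests on the following result. It attaches to $g\in L^q$ a single measure that plays the role of $|\hat g|^2\,d\xi$ for a large class of multipliers at once.

\begin{theorem}\label{th:plancherel}
Let $2\le q<\infty$ and $g\in L^2\cap L^q(\R^N)$. There is an absolutely continuous measure $\sigma_g\ge0$ on $\R^N$ of total mass $\|g\|_q^q$ with the following property. If $\varphi_1,\varphi_2$ are L\'evy symbols, $a_1,a_2\in\R$, and $m=\varphi_1^{a_1}\varphi_2^{a_2}$ satisfies $m\hat g\in L^2$, then
\begin{equation}\label{eq:plancherel}
\|m(D)g\|_q^q\le C(q,a_1,a_2)\int_{\R^N}m^q\,d\sigma_g .
\end{equation}
\end{theorem}

Since $\sigma_g$ does not depend on $m$, we can sum \eqref{eq:plancherel} over a family of multipliers. For example, the Riesz transforms $R_i$ satisfy
\[
\sum_{i=1}^N\big\||R_i|^{2/q}g\big\|_q^q\le C(q)\|g\|_q^q .
\]
Plane waves show that the power $2/q$ cannot be lowered. Interpolating between $L^2$ and the bounds for imaginary powers on $L^r$, $r<\infty$, gives such estimates only for an $\ell^{\tilde q}$-sum with $\tilde q>q$. The exponent needed for \eqref{eq:AB} is exactly the missing endpoint.

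The closest precedents are the recent proofs of the endpoint fractional Riesz estimate on the discrete cube. Xu--Zhang \cite{XZ} use the semigroup BMO theory of \cite{JM}, and Jiao--Luo--Zanin--Zhou \cite{JLZZ} use product BMO. As in both papers, we interpolate analytically between $L^2$ and a limiting estimate. As in \cite{JLZZ}, the limiting estimate concerns martingales with two parameters. In our situation the two symbols are arbitrary, and the martingales change from one member of the family to the next.

On the cube, $\psi_h^{p/2}$ is a multiple of $\psi_h$, so the only operator that appears is the generator of the kernel. On $\R^N$ this generator misses the Bourgain--Brezis--Mironescu phenomenon: for the Gagliardo kernel and $p<2$, its symbol $m_{\mu,2}^2$ does not contain the factor $(1-s)^{-1}$.

\subsection{Back to Bourgain--Brezis--Mironescu's kernels}
For $\lambda>0$ the function $\varphi_\lambda(\xi)=|\xi|^2/(1+|\xi|^2/\lambda^2)$ is a L\'evy symbol. If $\Delta_j$ are the Littlewood--Paley projections, the Mikhlin theorem gives
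\begin{equation}\label{eq:truncated}
\|\varphi_\lambda^{s/2}(D)f\|_p\approx_{N,p,s}\Big\|\brac{\sum_{j\in\Z}\min\{2^j,\lambda\}^{2s}|\Delta_jf|^2}^{\frac12}\Big\|_p .
\end{equation}
This is the $\dot F^s_{p,2}$-seminorm with its weight frozen above the frequency $\lambda$. Theorems~\ref{th:main} and~\ref{th:weights} therefore tell us, for every kernel, up to which frequency the energy controls $\dot F^s_{p,2}$. For radial mollifiers the criterion is easy to check, and it confirms the suggestion of \cite{BSY}.

\begin{corollary}\label{co:bbm}
Let $N\ge2$ and $1<p<\infty$. Let $\rho$ be a radial probability density with $\int_{|h|\le1/\lambda}\rho\ge\frac12$. Then for all $f\in\Sw(\R^N)$,
\[
\Big\|\brac{\sum_{j\in\Z}\min\{2^j,\lambda\}^{2}|\Delta_jf|^2}^{\frac12}\Big\|_p^p
\le C(N,p)\iint\frac{|f(x)-f(y)|^p}{|x-y|^p}\rho(x-y)\,dx\,dy .
\]
\end{corollary}

\subsection{Open questions and further directions}
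Our results do not cover two arbitrary energies with the same exponent $p\ne2$.

\begin{question}
Let $\mu,\nu$ be $p$-kernels such that $\int\|\delta_hf\|_2^p\,d\nu\le\int\|\delta_hf\|_2^p\,d\mu$ for all $f$. Does it follow that $[f]_{\nu,p}\le C(p)[f]_{\mu,p}$?
\end{question}

\begin{question}
On a non-abelian group the operators $(\delta_h^*\delta_h)^{p/2}$ do not commute. Does \eqref{eq:optimal} still hold, with $m_{\mu,p}(D)$ replaced by $(\int(\delta_h^*\delta_h)^{p/2}\,d\mu)^{1/p}$?
\end{question}

Section~\ref{s:prelim} recalls standard facts, and Section~\ref{s:mart} contains the martingale estimates. They are used in Section~\ref{s:plancherel} to prove Theorem~\ref{th:plancherel}. The upper bounds for $A$ and $B$ are proved in Sections~\ref{s:upper1} and~\ref{s:upper2}, the lower bounds in Section~\ref{s:lower}, and the corollaries in Section~\ref{s:cor}. Appendix~\ref{s:app} proves an inequality for adapted sequences.

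\section{Preliminaries}\label{s:prelim}
From here on, constants depend only on the exponents involved, and never on $N$, on a kernel or on a symbol, unless we say so. The Fourier transform is unitary, and we write $\langle f,g\rangle=\int fg\,dx$.

\subsection{L\'evy symbols}\label{s:levy}
We refer to \cite{BF} for the following facts. The L\'evy symbols are the functions $\varphi\not\equiv0$ of the form
\[
\varphi(\xi)=M\xi\cdot\xi+\int\psi_h(\xi)\,d\nu(h),
\]
where $M$ is a positive semidefinite matrix and $\nu$ is a $2$-kernel or zero. The operators $P_t:=e^{-t\varphi}(D)$ are convolutions with symmetric positive measures of mass $e^{-t\varphi(0)}$. The zero set of $\varphi$ is empty or a proper closed subgroup, so $\varphi>0$ almost everywhere.

If $0<a\le1$, then $\varphi^a$ is a L\'evy symbol. An integral of L\'evy symbols against a positive measure is a L\'evy symbol, provided it is finite, continuous and not identically zero. In particular, $m_{\mu,p}^p$ is a L\'evy symbol for every $p$-kernel $\mu$ with $p\le2$.

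Let $\Dm\supset\Sw(\R^N)$ be the space of smooth functions all of whose derivatives are integrable. It is contained in $L^1\cap L^\infty$. The formula
\[
\varphi(D)f=-\operatorname{div}(M\nabla f)+\int\delta_{-h}\delta_hf\,d\nu(h)
\]
shows that $\varphi(D)$ preserves $\Dm$. Hence so does $\varphi^a(D)=(\varphi^{a/n}(D))^n$ for every $a>0$. For $\eps>0$ the operator $(\varphi+\eps)^{-1/2}(D)$ is a convolution with a finite measure, so it preserves $\Dm$ too.

\subsection{Differences}
For $h\in\R^N\setminus\{0\}$, the multiplier $|e^{ih\cdot\xi}-1|/(e^{ih\cdot\xi}-1)$ is the operator
\[
u\mapsto-\frac1\pi\sum_{n\in\Z}\frac{u(\cdot+nh)}{n+1/2},
\]
and its inverse is its adjoint. Applying M.~Riesz's theorem on the discrete Hilbert transform \cite{Riesz} on each set $x+\Z h$, we get
\begin{equation}\label{eq:riesz}
C_p^{-1}\|\delta_hf\|_p\le\|\psi_h^{1/2}(D)f\|_p\le C_p\|\delta_hf\|_p\qquad(1<p<\infty).
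\end{equation}
For $h=\infty$ this is trivial.

\subsection{Martingale inequalities}
Let $(E_n)$ be the conditional expectations of a $\sigma$-finite filtration, and let $1<p<\infty$. We use Doob's maximal inequality, Burkholder's inequality for martingale transforms, and Stein's inequality
\[
\Big\|\brac{\sum_n|E_nu_n|^2}^{\frac12}\Big\|_p\le C_p\Big\|\brac{\sum_n|u_n|^2}^{\frac12}\Big\|_p .
\]
All three hold for functions with values in a Hilbert space; see \cite{Stein70,HNVW}. At $p=1$ we use the following combination of the inequalities of Davis \cite{Davis} and L\'epingle \cite{Lep}. A proof is included in Appendix~\ref{s:app}.

\begin{lemma}\label{la:adapted}
Let $\beta_1,\dots,\beta_{n_0}$ be integrable Hilbert space valued functions with $E_n\beta_n=\beta_n$. Then
\[
\Big\|\sum_n(\beta_n-E_{n-1}\beta_n)\Big\|_1\le13\Big\|\brac{\sum_n|\beta_n|^2}^{\frac12}\Big\|_1 .
\]
\end{lemma}

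\subsection{Three lines}
For $0<\theta<1$ let $\gamma_\theta$ be the probability density
\[
\gamma_\theta(t):=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)} .
\]
Let $F$ be bounded and continuous on $\{0\le\re z\le1\}$ and holomorphic in the interior, with $|F(it)|\le K$ for all real $t$. Hirschman's lemma \cite{Hirschman} and Jensen's inequality give
\begin{equation}\label{eq:hirschman}
|F(\theta)|^{2/\theta}\le K^{\frac2\theta-2}\int_\R|F(1+it)|^2\gamma_\theta(t)\,dt .
\end{equation}

\section{Martingale estimates for one and for two symbols}\label{s:mart}
Let $\varphi$ be a L\'evy symbol with $\varphi(0)=0$. Let $(X_t)$ be the symmetric L\'evy process, on a probability space $(\Omega_0,\mathbb P)$, with $P_tu(x)=\E u(x+X_t)$. We use Rota's representation of $(P_t)$ by a reversed martingale; compare \cite[Chapter IV]{Stein70}.

Equip $\Omega=\R^N\times\Omega_0$ with the measure $dx\otimes\mathbb P$ and put $Z_t=x+X_t$. Let $E_t$ be the conditional expectation with respect to $\sigma(Z_r:r\ge t)$. These $\sigma$-algebras are $\sigma$-finite and decrease in $t$. Since Lebesgue measure is translation invariant, $Z_t$ is distributed according to Lebesgue measure, independently of the increments of $X$. Writing $Z_r=Z_t-(X_t-X_r)$ and using symmetry, we find
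\begin{equation}\label{eq:rota}
E_t[u(Z_r)]=(P_{t-r}u)(Z_t),\qquad \E\,E_t[u(Z_r)]=P_{2t-r}u\qquad(0\le r\le t).
\end{equation}
Here $\E$ integrates over $\Omega_0$ only. It is a contraction from $L^p(\Omega)$ to $L^p(\R^N)$.

Fix an integer $k\ge1$ and $\tau>0$, and set
\begin{gather*}
L=k+1,\qquad t_j=\tau L^j,\qquad Y_j=Z_{t_j},\\
Q_j=P_{t_j},\qquad\Lambda_j=Q_j-Q_j^2,\qquad\Theta_j=Q_j(I-Q_j)^k .
\end{gather*}
The index $j$ runs through a finite set of integers.

\begin{lemma}\label{la:one}
Let $1<p<\infty$ and $\eps_j=\pm1$. For functions on $\R^N$ with values in a finite-dimensional Hilbert space,
\begin{align}
\Big\|\max_j|(Q_ju)(Y_j)|\Big\|_{L^p(\Omega)}&\le C_p\|u\|_p,\label{eq:a}\\
\Big\|\brac{\sum_j|(Q_ju_j)(Y_j)|^2}^{\frac12}\Big\|_{L^p(\Omega)}&\le C_p\Big\|\brac{\sum_j|u_j|^2}^{\frac12}\Big\|_p,\label{eq:b}\\
\Big\|\sum_j\eps_j\Lambda_ju\Big\|_p&\le C_p\|u\|_p,\label{eq:c}\\
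\Big\|\sum_j\Theta_jb_j\Big\|_1&\le C_k\Big\|\brac{\sum_j|b_j(Y_j)|^2}^{\frac12}\Big\|_{L^1(\Omega)}.\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:rota}, $(Q_ju)(Y_j)=E_{t_j}[u(Z_0)]$. So \eqref{eq:a} is Doob's inequality and \eqref{eq:b} is Stein's inequality.

Again by \eqref{eq:rota}, $\Lambda_ju=\E(E_{t_j/2}-E_{t_j})[u(Z_0)]$. The intervals $(t_j/2,t_j)$ are disjoint, so \eqref{eq:c} follows from Burkholder's inequality.

For \eqref{eq:d}, the binomial theorem gives
\[
\Theta_j=\sum_{r=1}^k(-1)^{r+1}\binom kr\big(P_{t_j}-P_{(1+r)t_j}\big).
\]
Fix $r$ and put $t_j^*=(1+r/2)t_j$, so that $t_j<t_j^*<t_{j+1}$. By \eqref{eq:rota},
\[
\big(P_{t_j}-P_{(1+r)t_j}\big)b_j=\E\big(b_j(Y_j)-E_{t_j^*}[b_j(Y_j)]\big).
\]
Listed in decreasing order, the times $t_j$ and $t_j^*$ define a filtration in which $E_{t_j^*}$ immediately precedes $E_{t_j}$. Apply Lemma~\ref{la:adapted} to the sequence that equals $b_j(Y_j)$ at time $t_j$ and $0$ at time $t_j^*$. Then sum over $r$.
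\end{proof}

These four estimates can be iterated. Take a second L\'evy symbol vanishing at the origin, an independent process $X'$, and times $t'_l=\tau'L^l$. Define $Q_l',\Lambda_l',\Theta_l'$ accordingly. Put $Y_{jl}=x+X_{t_j}+X'_{t_l'}$, defined on $\tilde\Omega=\R^N\times\Omega_0\times\Omega_0'$.

\begin{lemma}\label{la:two}
For $1<p<\infty$ and scalar functions,
\begin{align}
\Big\|\max_{j,l}|(Q_jQ_l'u)(Y_{jl})|\Big\|_{L^p(\tilde\Omega)}&\le C_p\|u\|_p,\label{eq:a2}\\
\Big\|\brac{\sum_{j,l}|(Q_jQ_l'u_{jl})(Y_{jl})|^2}^{\frac12}\Big\|_{L^p(\tilde\Omega)}&\le C_p\Big\|\brac{\sum_{j,l}|u_{jl}|^2}^{\frac12}\Big\|_p,\label{eq:b2}\\
\Big\|\brac{\sum_{j,l}|\Lambda_j\Lambda_l'u|^2}^{\frac12}\Big\|_p&\le C_p\|u\|_p,\label{eq:c2}\\
\Big\|\sum_{j,l}\Theta_j\Theta_l'b_{jl}\Big\|_1&\le C_k\Big\|\brac{\sum_{j,l}|b_{jl}(Y_{jl})|^2}^{\frac12}\Big\|_{L^1(\tilde\Omega)}.\label{eq:d2}
\end{align}
\end{lemma}

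\begin{proof}
All the operators commute with each other and with translations.

Freeze the path of $X'$. Apply \eqref{eq:a} to $\max_l|(Q_l'u)(\cdot+X'_{t_l'})|$, and apply \eqref{eq:b} to the $\ell^2$-valued functions $u_j=((Q_l'u_{jl})(\cdot+X'_{t_l'}))_l$. Then integrate over $\Omega_0'$ and use the same inequalities for $X'$. This proves \eqref{eq:a2} and \eqref{eq:b2}.

By \eqref{eq:c}, applied twice, $\|\sum_{j,l}\eps_j\eps_l'\Lambda_j\Lambda_l'u\|_p\le C_p\|u\|_p$ for all choices of signs. Khintchine's inequality for double sums gives \eqref{eq:c2}.

Finally, \eqref{eq:d} bounds the left-hand side of \eqref{eq:d2} by
\[
C_k\,\E\Big\|\brac{\sum_j\Big|\sum_l\Theta_l'\big[b_{jl}(\cdot+X_{t_j})\big]\Big|^2}^{\frac12}\Big\|_1 .
\]
Freeze the path of $X$, and apply \eqref{eq:d} for $X'$ to the $\ell^2$-valued functions $(b_{jl}(\cdot+X_{t_j}))_j$.
\end{proof}

\section{The substitute for Plancherel's theorem: Proof of Theorem~\ref{th:plancherel}}\label{s:plancherel}
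For $q=2$ take $\sigma_g=|\hat g|^2\,d\xi$. Now let $q>2$, $p=q'$ and $\theta=2/q$. Set $g_z:=|g|^{qz/2}\sgn g$, with $g_z=0$ where $g=0$. Then $g_\theta=g$, $|g_{it}|\le1$ and $\|g_{1+it}\|_2^2=\|g\|_q^q$. We define
\[
\sigma_g(U):=\int_\R\int_U|\widehat{g_{1+it}}(\xi)|^2\,d\xi\,\gamma_\theta(t)\,dt .
\]
This measure is absolutely continuous and has mass $\|g\|_q^q$.

We first treat finite sums. Let $k,t_j,t_l'$ be as in Section~\ref{s:mart}, and put
\[
\eta(t):=e^{-t}(1-e^{-t})^k,\qquad\zeta(t):=\eta(t)\,e^{-t}(e^{-t}-e^{-2t}).
\]

\begin{proposition}\label{pr:finite}
Let $\varphi_1,\varphi_2$ be L\'evy symbols and let $c_{jl}>0$. Let $T$ be the multiplier with symbol $\sum_{j,l}c_{jl}\zeta(t_j\varphi_1)\zeta(t_l'\varphi_2)$. Then
\[
\|Tg\|_q^q\le C(q,k)\int\sum_{j,l}c_{jl}^q\,\eta(t_j\varphi_1)^2\eta(t_l'\varphi_2)^2\,d\sigma_g .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: a reduction.} We may assume $\varphi_1(0)=\varphi_2(0)=0$. Otherwise, replace $\varphi_i$ by the L\'evy symbol $\varphi_i-\varphi_i(0)e^{-n|\xi|^2}$ and let $n\to\infty$. All the multipliers involved are uniformly bounded and converge almost everywhere. So the right-hand side converges, $Tg$ converges in $L^2$, and Fatou's lemma applies.

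With the notation of Section~\ref{s:mart} we then have
\[
T=\sum_{j,l}c_{jl}\,\Theta_j\Theta_l'\,Q_jQ_l'\,\Lambda_j\Lambda_l' .
\]
All these operators are symmetric with respect to $\langle\cdot,\cdot\rangle$.

\textbf{Step 2: an analytic family.} Fix $v$ with $\|v\|_p=1$, and put
\[
v_{jl}=\Lambda_j\Lambda_l'v,\qquad S=\brac{\sum_{j,l}|v_{jl}|^2}^{\frac12},\qquad d_{jl}=Q_jQ_l'v_{jl},\qquad S_{jl}=Q_jQ_l'S .
\]
Then $|d_{jl}|\le S_{jl}$, and $\|S\|_p\le C$ by \eqref{eq:c2}. For $0\le\re z\le1$ define
\[
b_{jl}^z:=d_{jl}\,S_{jl}^{\,p(1-z/2)-1},\qquad
F(z):=\sum_{j,l}c_{jl}^{qz/2}\big\langle\Theta_j\Theta_l'g_z,b_{jl}^z\big\rangle,
\]
with $b_{jl}^z=0$ where $S_{jl}=0$. Since $p(1-\theta/2)=1$, we have $F(\theta)=\langle Tg,v\rangle$.

The operator $\Theta_j\Theta_l'$ is a convolution with a finite signed measure. Moreover,
\[
|g_z(y)\,b_{jl}^z(x)|\le|g(y)|^{q\re z/2}S_{jl}(x)^{p(1-\re z/2)}\le|g(y)|^q+S_{jl}(x)^p .
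\]
By dominated convergence, $F$ is bounded and continuous on the closed strip and holomorphic in its interior.

\textbf{Step 3: the line $\re z=0$.} Here $|g_z|\le1$, $|c_{jl}^{qz/2}|=1$ and $|b_{jl}^z|=|d_{jl}|S_{jl}^{p-1}$. We use \eqref{eq:d2}, then H\"older's inequality, then \eqref{eq:b2} and \eqref{eq:a2}:
\begin{align*}
|F(z)|&\le\Big\|\sum_{j,l}\Theta_j\Theta_l'\big(c_{jl}^{qz/2}b_{jl}^z\big)\Big\|_1\\
&\le C\Big\|\brac{\sum_{j,l}|d_{jl}(Y_{jl})|^2}^{\frac12}\Big\|_{L^p(\tilde\Omega)}\Big\|\max_{j,l}S_{jl}(Y_{jl})\Big\|_{L^p(\tilde\Omega)}^{p-1}
\le C\|S\|_p^p\le C .
\end{align*}

\textbf{Step 4: the line $\re z=1$.} The operator $Q_jQ_l'$ is an average, and $0<2-p<1$. By the Cauchy--Schwarz and Jensen inequalities,
\[
|d_{jl}|^2\le Q_jQ_l'\big(|v_{jl}|^2S^{p-2}\big)\,Q_jQ_l'\big(S^{2-p}\big)\le Q_jQ_l'\big(|v_{jl}|^2S^{p-2}\big)\,S_{jl}^{2-p},
\]
where $|v_{jl}|^2S^{p-2}$ is read as $0$ on $\{S=0\}$. Since $|b_{jl}^z|^2=|d_{jl}|^2S_{jl}^{p-2}$ on this line,
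\[
\sum_{j,l}\|b_{jl}^z\|_2^2\le\int\sum_{j,l}|v_{jl}|^2S^{p-2}\,dx=\|S\|_p^p\le C .
\]
By Cauchy--Schwarz and Plancherel,
\[
|F(1+it)|^2\le C\int\sum_{j,l}c_{jl}^q\,\eta(t_j\varphi_1)^2\eta(t_l'\varphi_2)^2\,|\widehat{g_{1+it}}|^2\,d\xi .
\]
Insert Steps 3 and 4 into \eqref{eq:hirschman}, where $2/\theta=q$, and take the supremum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plancherel}]
Choose an integer $k>q\max\{|a_1|,|a_2|\}$, and let $c_{jl}=t_j^{-a_1}(t_l')^{-a_2}$ for $|j|,|l|\le n$. The function $t^{-a_iq}\eta(t)^2$ decays like a positive power of $t$ at $0$ and exponentially at $\infty$. Hence, uniformly in $\tau$,
\[
\sum_{j\in\Z}t_j^{-a_1q}\eta(t_j\varphi_1)^2\le C\varphi_1^{a_1q}\quad\text{on }\{\varphi_1>0\},
\]
and likewise for $\varphi_2$. So Proposition~\ref{pr:finite} gives $\|Tg\|_q^q\le C\int m^q\,d\sigma_g$.

Integrate $T$ over $(\tau,\tau')\in[1,L]^2$ against $d\tau\,d\tau'/(\tau\tau')$. By Minkowski's inequality the same bound holds for the resulting multiplier, whose symbol is
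\[
m_n=\prod_{i=1}^2\int_{L^{-n}}^{L^{n+1}}t^{-a_i}\zeta(t\varphi_i)\,\frac{dt}t .
\]
As $n\to\infty$, $m_n$ increases almost everywhere to $c\,m$, where
\[
c=\prod_{i=1}^2\int_0^\infty t^{-a_i}\zeta(t)\,\frac{dt}t\in(0,\infty).
\]
Since $m\hat g\in L^2$, we have $m_n(D)g\to c\,m(D)g$ in $L^2$. Fatou's lemma gives \eqref{eq:plancherel}.
\end{proof}

We record the case of a single bounded multiplier. It does not need the endpoint, and could also be derived from Stein's interpolation theorem and the boundedness of imaginary powers.

\begin{lemma}\label{la:single}
If $m=\varphi_1^{a_1}\varphi_2^{a_2}\le K$ almost everywhere and $1<p<\infty$, then $\|m(D)g\|_p\le C(p,a_1,a_2)K\|g\|_p$.
\end{lemma}

\begin{proof}
For $p\ge2$ this is \eqref{eq:plancherel}. For $p<2$ use duality.
\end{proof}

\section{The upper bounds in Theorem~\ref{th:main}}\label{s:upper1}

\begin{proposition}\label{pr:pge2}
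If $2\le p<\infty$ and $m_{\mu,p}\le K\Phi$, then $[f]_{\mu,p}\le CK\|\Phi(D)f\|_p$ for all $f\in\Sw(\R^N)$.
\end{proposition}

\begin{proof}
Let $g=\Phi(D)f\in\Dm$ and $n_h=\psi_h^{1/2}\varphi^{-a}$. Then $n_h\hat g=\psi_h^{1/2}\hat f\in L^2$. By \eqref{eq:riesz} and Theorem~\ref{th:plancherel} with $q=p$,
\[
\|\delta_hf\|_p^p\le C\|n_h(D)g\|_p^p\le C\int\psi_h^{p/2}\,\Phi^{-p}\,d\sigma_g .
\]
The measure $\sigma_g$ does not depend on $h$. Integrating in $h$ gives
\[
[f]_{\mu,p}^p\le C\int(m_{\mu,p}/\Phi)^p\,d\sigma_g\le CK^p\|g\|_p^p.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:ple2}
If $1<p\le2$, then \eqref{eq:optimal} holds. If moreover $\Phi\le Km_{\mu,p}$, then $\|\Phi(D)f\|_p\le CK[f]_{\mu,p}$ for all $f\in\Sw(\R^N)$.
\end{proposition}

\begin{proof}
Let $q=p'$, and recall that $\Psi:=m_{\mu,p}^p$ is a L\'evy symbol. For $\eps>0$ put
\[
n_h=\psi_h^{(p-1)/2}(\Psi+\eps)^{-1/q}.
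\]
These are bounded multipliers of the form allowed in Theorem~\ref{th:plancherel}. Since $(p-1)q=p$,
\[
\int\psi_h^{1/2}n_h\,d\mu(h)=\Psi(\Psi+\eps)^{-1/q}=:m_\eps,\qquad\int n_h^q\,d\mu(h)=\frac\Psi{\Psi+\eps}\le1 .
\]
Let $g\in\Sw(\R^N)$. We use Fubini's theorem on the Fourier side, then \eqref{eq:riesz} and Theorem~\ref{th:plancherel}, then H\"older's inequality in $h$:
\begin{align*}
|\langle m_\eps(D)f,g\rangle|&=\Big|\int\big\langle\psi_h^{1/2}(D)f,n_h(D)g\big\rangle\,d\mu(h)\Big|\\
&\le C\int\|\delta_hf\|_p\brac{\int n_h^q\,d\sigma_g}^{\frac1q}d\mu(h)\le C[f]_{\mu,p}\|g\|_q .
\end{align*}
As $\eps\downarrow0$, $m_\eps$ increases to $\Psi^{1/p}=m_{\mu,p}$. This proves \eqref{eq:optimal}. The second assertion follows from Lemma~\ref{la:single}, applied to $\varphi^a\Psi^{-1/p}$.
\end{proof}

\section{The upper bounds in Theorem~\ref{th:weights}}\label{s:upper2}
The next proposition is a form of the dimension-free Riesz transform inequalities for convolution semigroups; compare \cite{Meyer,LP,JMP}. We give a direct proof by Stein's method \cite[Chapter II]{Stein70}, which was adapted to jump processes in \cite{BBL}.

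\begin{proposition}\label{pr:quadratic}
Let $\nu$ be a $2$-kernel and $f\in\Dm$. Then
\begin{align}
\brac{\int\|\delta_hf\|_p^2\,d\nu}^{\frac12}&\le C\|m_{\nu,2}(D)f\|_p&&\text{if }1<p\le2,\label{eq:quad1}\\
\|m_{\nu,2}(D)f\|_p&\le C\brac{\int\|\delta_hf\|_p^2\,d\nu}^{\frac12}&&\text{if }2\le p<\infty.\label{eq:quad2}
\end{align}
\end{proposition}

\begin{proof}
Let $\Psi=m_{\nu,2}^2$. We begin with \eqref{eq:quad1}, and may take $f$ real. If $c=\nu(\{\infty\})>0$, then Lemma~\ref{la:single} gives
\[
c^{1/2}\|f\|_p+\|(\Psi-c)^{1/2}(D)f\|_p\le C\|\Psi^{1/2}(D)f\|_p .
\]
So we may also assume that $\nu$ has no atom at $\infty$. Put $P_t=e^{-t\Psi}(D)$, $g=\Psi^{1/2}(D)f$ and $u_t=P_tg$.

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:step1}
\|\delta_hf\|_p\le C\Big\|\brac{\int_0^\infty|\delta_hu_t|^2\,dt}^{\frac12}\Big\|_p .
\end{equation}
Let $v\in\Sw(\R^N)$. By \eqref{eq:c} with $k=1$ and Khintchine's inequality,
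\[
\Big\|\brac{\sum_{j\in\Z}|(P_{2^j\tau}-P_{2^{j+1}\tau})v|^2}^{\frac12}\Big\|_{p'}\le C\|v\|_{p'}\quad\text{for every }\tau>0 .
\]
Since $p'\ge2$, Minkowski's inequality in $\tau\in[1,2]$ gives the same bound for $(\int_0^\infty|(P_t-P_{2t})v|^2\frac{dt}t)^{1/2}$. On the Fourier side one checks that
\[
c_0\langle\delta_hf,v\rangle=\int_0^\infty\big\langle t^{1/2}\delta_hu_t,(P_t-P_{2t})v\big\rangle\frac{dt}t,\qquad
c_0=\int_0^\infty t^{1/2}(e^{-2t}-e^{-3t})\frac{dt}t>0 .
\]
The Cauchy--Schwarz and H\"older inequalities now give \eqref{eq:step1}.

\textbf{Step 2.} Put $J_h(t,x):=\delta_hu_t(x)\,\delta_h(|u_t|^{p-2}u_t)(x)\ge0$. We have $\Psi(D)u_t=\int\delta_{-h}\delta_hu_t\,d\nu$, with convergence in $L^p$. Therefore
\[
\frac d{dt}\|u_t\|_p^p=-p\iint J_h\,dx\,d\nu(h),\qquad\text{and so}\qquad\iiint J_h\,dx\,dt\,d\nu(h)\le\|g\|_p^p .
\]
Let $u^*=\sup_t|u_t|$. By \eqref{eq:rota} and Doob's inequality, $\|u^*\|_p\le C\|g\|_p$. The derivative of $|y|^{p-2}y$ is $(p-1)|y|^{p-2}$, so
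\[
(p-1)|\delta_hu_t(x)|^2\le J_h(t,x)\big(u^*(x)+u^*(x+h)\big)^{2-p}.
\]
By \eqref{eq:step1} and H\"older's inequality,
\[
\|\delta_hf\|_p^2\le C\|u^*\|_p^{2-p}\iint J_h\,dx\,dt .
\]
Integrating in $h$ gives \eqref{eq:quad1}.

\textbf{Step 3.} Let $p\ge2$, $v\in\Sw(\R^N)$ and $u=(\Psi+\eps)^{-1/2}(D)v\in\Dm$. By \eqref{eq:quad1} for $p'$ and Lemma~\ref{la:single},
\[
\big|\langle(\Psi(\Psi+\eps)^{-1/2})(D)f,v\rangle\big|=\Big|\int\langle\delta_hf,\delta_hu\rangle\,d\nu\Big|\le C\brac{\int\|\delta_hf\|_p^2\,d\nu}^{\frac12}\|v\|_{p'} .
\]
Letting $\eps\downarrow0$ gives \eqref{eq:quad2}.
\end{proof}

Let $w$ be admissible and $u\ge0$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int uw\,d\mu\le\|u\|_{L^{p/2}(\mu)}\quad\text{if }p>2,\qquad\|u\|_{L^{p/2}(\mu)}\le\int uw\,d\mu\quad\text{if }p<2 .
\end{equation}

Suppose $p>2$ and $\Phi\le Km_{w\mu,2}$ with $K<\infty$. Then $w\mu$ is a $2$-kernel by \eqref{eq:holder}. Lemma~\ref{la:single}, \eqref{eq:quad2} and \eqref{eq:holder} give
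\[
\|\Phi(D)f\|_p\le CK\|m_{w\mu,2}(D)f\|_p\le CK\brac{\int\|\delta_hf\|_p^2\,w\,d\mu}^{\frac12}\le CK[f]_{\mu,p}.
\]

Suppose $p<2$ and $m_{w\mu,2}\le K\Phi$ with $K<\infty$. Averaging $m_{w\mu,2}^2$ over the unit ball shows that $w\mu$ is a $2$-kernel. Now \eqref{eq:holder}, \eqref{eq:quad1} and Lemma~\ref{la:single} give
\[
[f]_{\mu,p}\le\brac{\int\|\delta_hf\|_p^2\,w\,d\mu}^{\frac12}\le C\|m_{w\mu,2}(D)f\|_p\le CK\|\Phi(D)f\|_p .
\]
This proves the upper bounds in Theorem~\ref{th:weights}.

\section{The lower bounds: proof via wave packets}\label{s:lower}
For a measure $\sigma\ge0$ on $\R^N$, set
\[
\En(\sigma):=\brac{\int\brac{\int\psi_h\,d\sigma}^{\frac p2}d\mu(h)}^{\frac1p}.
\]

\begin{lemma}\label{la:packets}
For every finitely supported $\sigma\ge0$,
\[
\|\Phi\|_{L^2(\sigma)}\le A\,\En(\sigma)\quad\text{if }A<\infty,\qquad\En(\sigma)\le B\,\|\Phi\|_{L^2(\sigma)}\quad\text{if }B<\infty .
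\]
\end{lemma}

\begin{proof}
Let $\sigma$ have mass $c_j$ at $\xi_j$. Fix $\chi$ with $\hat\chi\in C_c^\infty$ and $\|\chi\|_p=1$. For $R\ge1$ put
\[
\chi_R(x)=R^{-N/p}\chi(x/R),\qquad f_j(x)=e^{ix\cdot\xi_j}\chi_R(x).
\]
Let $m$ be either $\Phi$ or the symbol of some $\delta_h$. The Fourier supports of the $f_j$ lie in a fixed ball, and $\Phi(D)$ maps $\Sw(\R^N)$ into $L^1$. So on these functions $m(D)$ acts as convolution with a finite measure $\kappa$ that does not depend on $R$. Hence
\begin{equation}\label{eq:packet}
\|m(D)f_j-m(\xi_j)f_j\|_p\le\int\|\chi_R(\cdot-y)-\chi_R\|_p\,d|\kappa|(y)\xrightarrow{R\to\infty}0 .
\end{equation}
Let $f=\sum_jG_jc_j^{1/2}f_j$, where the $G_j$ are independent standard complex Gaussian variables. Then
\[
\frac{\E\|m(D)f\|_p^p}{\E|G_1|^p}=\Big\|\brac{\sum_jc_j|m(D)f_j|^2}^{\frac12}\Big\|_p^p\xrightarrow{R\to\infty}\|m\|_{L^2(\sigma)}^p .
\]
Also $\|\delta_hf_j\|_p\le C(\chi,\xi_j)\min\{1,|h|\}$ uniformly in $R$. Raise \eqref{eq:AB} to the power $p$, take expectations, and let $R\to\infty$ using dominated convergence.
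\end{proof}

Taking for $\sigma$ a point mass gives the lower bounds in Theorem~\ref{th:main}. The lower bounds in Theorem~\ref{th:weights} follow from Lemma~\ref{la:packets} and the next lemma, which is an instance of Maurey's factorization argument \cite{Maurey}.

\begin{lemma}\label{la:maurey}
Let $0<K<\infty$.
\begin{enumerate}
\item If $p>2$ and $\|\Phi\|_{L^2(\sigma)}\le K\En(\sigma)$ for all finitely supported $\sigma$, then $\Phi\le Km_{w\mu,2}$ for some admissible $w$.
\item If $p<2$ and $\En(\sigma)\le K\|\Phi\|_{L^2(\sigma)}$ for all finitely supported $\sigma$, then $m_{w\mu,2}\le K\Phi$ for some admissible $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi$ in the dense set $\Xi=\{\Phi>0\}$, let $u_\xi(h)=\psi_h(\xi)/\Phi(\xi)^2$. Fix a finite set $\Xi_0\subset\Xi$. On the convex hull of $\{u_\xi:\xi\in\Xi_0\}$, let $u$ minimize $\int u^{p/2}\,d\mu$ in case (1) and maximize it in case (2). Call the extremal value $I$. By hypothesis, $I\ge K^{-p}$ in case (1) and $I\le K^p$ in case (2).

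The function $w=I^{2/p-1}u^{p/2-1}$ is admissible. (If $I=0$ in case (2), take $w=\infty$. We use the convention $0\cdot\infty=0$.) Differentiate along the segment from $u$ to $u_\xi$. The difference quotients are monotone, by convexity in case (1) and by concavity in case (2), so we may pass to the limit under the integral. For $\xi\in\Xi_0$ we obtain
\[
\int u_\xi w\,d\mu\ge I^{2/p}\ge K^{-2}\quad\text{in case (1)},\qquad\int u_\xi w\,d\mu\le I^{2/p}\le K^2\quad\text{in case (2)}.
\]

In case (1), each condition $\int u_\xi w\,d\mu\ge K^{-2}$ defines a weakly compact set of functions $w\ge0$ in the unit ball of $L^{p/(p-2)}(\mu)$. In case (2), put $v=1/w$. Each condition $\int u_\xi/v\,d\mu\le K^2$ defines a convex set of functions $v\ge0$ in the unit ball of $L^{p/(2-p)}(\mu)$. This set is closed by Fatou's lemma, and hence weakly compact.

In both cases these sets have the finite intersection property, so a single $w$ works for all $\xi\in\Xi$. For $\xi\notin\Xi$ the conclusion is trivial in case (1), and follows from Fatou's lemma in case (2).
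\end{proof}

\section{Proofs of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{co:riesz}]
Let $\mu_\eps$ be the image of $\eps^{-p}\omega$ under $e\mapsto\eps e$. Then
\[
[f]_{\mu_\eps,p}^p\le\int\|e\cdot\nabla f\|_p^p\,d\omega(e)=\|n(\nabla f)\|_p^p .
\]
Moreover $m_{\mu_\eps,p}\le n$, and $m_{\mu_\eps,p}\to n$ pointwise as $\eps\downarrow0$. So $m_{\mu_\eps,p}(D)f\to n(D)f$ in $L^2$. Apply \eqref{eq:optimal} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:transfer}]
Let $A_*$ and $B_*$ be the lower bounds for $A$ and $B$ in Theorems~\ref{th:main} and~\ref{th:weights}. It suffices to show that $A_2=A_*$ and $B_2=B_*$.

By Plancherel's theorem, $A_2$ and $B_2$ are the best constants in the two inequalities of Lemma~\ref{la:packets} for the measures $\sigma=|\hat f|^2\,d\xi$. Letting $|\hat f|^2$ concentrate at finitely many points extends these inequalities to finitely supported $\sigma$. As in Section~\ref{s:lower}, we conclude that $A_*\le A_2$ and $B_*\le B_2$.

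For the converse, Minkowski's inequality in $L^{p/2}(\mu)$, which is reversed for $p\le2$, gives
\[
\En(\sigma)\ge\|m_{\mu,p}\|_{L^2(\sigma)}\quad\text{if }p\le2,\qquad\En(\sigma)\le\|m_{\mu,p}\|_{L^2(\sigma)}\quad\text{if }p\ge2 .
\]
For admissible $w$, \eqref{eq:holder} gives
\[
\En(\sigma)\ge\|m_{w\mu,2}\|_{L^2(\sigma)}\quad\text{if }p>2,\qquad\En(\sigma)\le\|m_{w\mu,2}\|_{L^2(\sigma)}\quad\text{if }p<2 .
\]
Hence $A_2\le A_*$ and $B_2\le B_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:two}]
For the upper bounds on $K$, combine Proposition~\ref{pr:quadratic} with Theorem~\ref{th:main} for $\Phi=m_{\nu,2}$. For the lower bounds, test with a single wave packet and use \eqref{eq:packet} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:bbm}]
Let $d\mu=\rho(h)|h|^{-p}\,dh$ and $r=\min\{p,2\}$. Since $N\ge2$, the average of $|e^{ite_1}-1|^r$ over $e\in\mathbb S^{N-1}$ is continuous and positive for $t>0$. It is comparable to $t^r$ near $0$ and has a positive limit at $\infty$. So it is at least $c(N,p)\min\{t,1\}^r$, and
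\[
\int\psi_h(\xi)^{r/2}\frac{\rho(h)}{|h|^r}\,dh\ge c\int_{|h|\le1/\lambda}\min\Big\{|\xi|,\frac1{|h|}\Big\}^r\rho(h)\,dh\ge\frac c2\,\varphi_\lambda(\xi)^{r/2}.
\]
If $p\le2$, the left-hand side is $m_{\mu,p}^p$. If $p>2$, it is $m_{w\mu,2}^2$ for the admissible function $w=|h|^{p-2}$. Apply Theorem~\ref{th:main} or Theorem~\ref{th:weights} with $\Phi=\varphi_\lambda^{1/2}$, and then \eqref{eq:truncated}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{la:adapted}}\label{s:app}
Put $s_0=0$, $s_n=(\sum_{i\le n}|\beta_i|^2)^{1/2}$ and $s=s_{n_0}$. Following Davis, split $\beta_n=\beta_n'+\beta_n''$, where $\beta_n'=\beta_n\mathbf 1_{\{|\beta_n|>s_{n-1}\}}$. The identity $|\beta_n|^2=(s_n-s_{n-1})(s_n+s_{n-1})$ gives
\[
|\beta_n'|\le3(s_n-s_{n-1}),\qquad|\beta_n''|^2\le3s_{n-1}(s_n-s_{n-1}).
\]
By the first inequality, $\|\sum_n(\beta_n'-E_{n-1}\beta_n')\|_1\le6\|s\|_1$.

Let $\alpha_n=s_{n-1}^{-1/2}\beta_n''$, with $\alpha_n=0$ where $s_{n-1}=0$. Put $M_0=0$ and $M_n=\sum_{i\le n}(\alpha_i-E_{i-1}\alpha_i)$. By orthogonality and the second inequality, $\|M_{n_0}\|_2^2\le3\|s\|_1$. Since $s_{n-1}$ is measurable at time $n-1$ and increases with $n$, summation by parts gives
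\[
\Big|\sum_n(\beta_n''-E_{n-1}\beta_n'')\Big|=\Big|\sum_ns_{n-1}^{1/2}(M_n-M_{n-1})\Big|\le2s^{1/2}\max_n|M_n| .
\]
By the Cauchy--Schwarz and Doob inequalities, the right-hand side has $L^1$-norm at most $4\sqrt3\,\|s\|_1\le7\|s\|_1$. \qed

\end{document}
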